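\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\pa}{par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\setlist{itemsep=0ex,parsep=1pt,topsep=2pt}

\title{Stochastic lot-sizing in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that solves the stochastic uncapacitated lot-sizing problem on a scenario tree with $n$ nodes and $T$ stages in $\Oh(n\min\{T,\sqrt n\}\log^2 n)$ time. The best earlier bound, $\Oh(n^2)$, dates from 2008. We also prove that no polynomial improvement is possible unless the 3-Orthogonal Vectors hypothesis fails. For arbitrary rooted trees, in which scenarios may end at different stages, we obtain $\Oh(n^{5/3}\log^2 n)$ time.
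\end{abstract}

\section{Introduction}

Lot-sizing is the basic model of production planning. Demand for a product must be met in each of $n$ periods, every production run incurs a setup cost, and anything made early must be stored at a price. Wagner and Whitin showed in 1958 how to find a cheapest plan in $\Oh(n^2)$ time~\cite{WW}. Their bound stood until the early 1990s, when three groups independently reduced it to $\Oh(n\log n)$~\cite{FT,WHK,AP}.

Our subject is the version in which demands and costs are revealed over time. The possible futures are described by a \emph{scenario tree}: a rooted tree with $n$ nodes in which every root-to-leaf path has exactly $T$ nodes, one for each stage. A node $v$ is reached with probability $\pi_v>0$. It has a demand $d_v$, a setup cost $K_v$, a unit production cost $c_v$ and a unit holding cost $h_v$, all non-negative. A plan specifies a quantity $q_v\ge 0$ to produce at each node. The \emph{stock} at $v$ is the total production minus the total demand on the path from the root to $v$ inclusive, and it must not be negative. The \emph{stochastic uncapacitated lot-sizing problem} is to minimise the expected cost
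\[
\sum_v \pi_v\bigl(K_v\cdot[q_v>0]+c_vq_v+h_v\cdot\mathrm{stock}(v)\bigr).
\]

The problem was first approached by integer programming, as a building block of capacity expansion models~\cite{AKP} and through cutting planes~\cite{GANM}. In 2008 Guan and Miller proved that it can be solved in polynomial time~\cite{GM}. In the same year Guan gave an $\Oh(n^2)$ time algorithm which also permits backlogging~\cite{Guan}, and Huang and K\"u\c{c}\"ukyavuz handled random lead times in $\Oh(n^3)$ time~\cite{HK}. Jiang and Guan brought the latter bound down to $\Oh(n^2)$ in 2011~\cite{JG}. To our knowledge, no subquadratic algorithm has been found since.

The stochastic problem has therefore remained where the deterministic one was before 1991, and it is natural to ask whether it too can be solved in near-linear time. We answer this question by showing that, under a standard hypothesis, the right exponent is $3/2$. Our algorithms are exact and deterministic, and their running times count arithmetic operations and comparisons.

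\begin{theorem}\label{thm:main}
An optimal plan for stochastic uncapacitated lot-sizing on a scenario tree with $n$ nodes and $T$ stages can be computed in $\Oh(n\min\{T,\sqrt n\}\log^2 n)$ time.
\end{theorem}

For example, if every internal node has at least two children then $T=\Oh(\log n)$ and the time is $\Oh(n\log^3 n)$. We also break the quadratic bound without any assumption on the shape of the tree.

\begin{theorem}\label{thm:any}
If the leaves are allowed to lie at different depths, an optimal plan can be computed in $\Oh(n^{5/3}\log^2 n)$ time.
\end{theorem}

The \emph{3-Orthogonal Vectors} (3-OV) problem asks whether three given sets of $N$ vectors in $\{0,1\}^m$ contain vectors $\alpha,\beta,\gamma$, one from each set, for which $\langle\alpha,\beta,\gamma\rangle=\sum_e\alpha[e]\beta[e]\gamma[e]$ is zero. The \emph{3-OV hypothesis} states that this cannot be decided in $N^{3-\varepsilon}m^{\Oh(1)}$ time for any $\varepsilon>0$. This is the form with unrestricted dimension, see~\cite{GIKW} and~\cite[Conjecture~6]{FO}. It is a weaker assumption than the strong exponential time hypothesis, and to our knowledge it is unaffected by the recent refutation of the exponential time hypotheses described in~\cite{MIT}.

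\begin{theorem}\label{thm:lower}
Let $0<\tau\le 1/2$ and $\varepsilon>0$. Unless the 3-OV hypothesis fails, no algorithm computes the optimal cost on all scenario trees with $T\le n^{\tau}$ stages in $\Oh(n^{1+\tau-\varepsilon})$ time.
\end{theorem}

Thus both terms of the minimum in Theorem~\ref{thm:main} are conditionally tight up to subpolynomial factors. We make no such claim for the exponent $5/3$ in Theorem~\ref{thm:any}.

\section{Previous Work and Preliminaries}\label{sec:prelim}

From now on we absorb the factor $\pi_v$ into $K_v$, $c_v$ and $h_v$. Let $D_v$ and $x_v$ be the total demand and the total production on the path from the root to $v$. We call $x_v$ the \emph{level} of $v$. In terms of levels, lot-sizing is a special case of the following problem, which is the one our algorithms solve.

A function $f\colon[0,L]\to\mathbb R$ is \emph{piecewise linear} if it has a finite set of \emph{breakpoints}, including $0$ and $L$, such that $f$ is affine on the open interval between any two consecutive breakpoints. We allow discontinuities, but require the value at a breakpoint to be at most the one-sided limits there.

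\begin{definition}
An instance of the \emph{level problem} consists of a number $L>0$ and a rooted tree with $n$ nodes. Each node $v$ has a piecewise linear function $f_v$ with $\Oh(1)$ breakpoints, real numbers $K_v\ge0$ and $c_v$, and a direction $\sigma_v\in\{+1,-1\}$. The task is to choose levels $x_v\in[0,L]$ that minimise
\[
\sum_v\bigl(f_v(x_v)+g_v(x_v-x_{\pa(v)})\bigr),\qquad\text{where}\qquad
g_v(z)=\begin{cases}0&\text{if }z=0,\\ K_v+c_vz&\text{if }\sigma_vz>0,\\ \infty&\text{otherwise.}\end{cases}
\]
Here $\pa(v)$ is the parent of $v$, and $x_{\pa(r)}=0$ for the root $r$.
\end{definition}

To express lot-sizing in this form, let $L=\max_vD_v$, which we may assume is positive. Replacing every level $x_v$ by $\min\{x_v,L\}$ does not increase the cost of a plan. Set $\sigma_v=+1$, and let $f_v(x)=h_v(x-D_v)$ for $x\ge D_v$ and $f_v(x)=\Omega$ for $x<D_v$, where $\Omega=1+\sum_v(K_v+(c_v+h_v)L)$. Whatever level a subtree inherits from its parent, its demands can be met at a cost below $\Omega$. The penalty is therefore never paid in an optimal solution, either for the whole tree or for a subtree.

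The dynamic programming approach of~\cite{GM} works upwards from the leaves. Let $F_v(x)$ be the least cost of the subtree of $v$, excluding $g_v$, when $v$ has level $x$. Let $M_v(x)$ be its least cost, including $g_v$, when the parent of $v$ has level $x$. These \emph{value functions} satisfy
\begin{equation}\label{eq:dp}
F_v(x)=f_v(x)+\sum_{u:\,\pa(u)=v}M_u(x),\qquad
M_v(x)=\inf_{y\in[0,L]}\bigl(F_v(y)+g_v(y-x)\bigr),
\end{equation}
and the optimum is $M_r(0)$.

We write $n_v$ for the number of nodes in the subtree of $v$, and $H_v$ for its \emph{height}, the number of nodes on a longest downward path from $v$. Let $Z_v$ be the set of all breakpoints of the functions $f_u$ in this subtree, so that $|Z_v|=\Oh(n_v)$, and let $Z=Z_r$. A \emph{gap} of $v$ is a closed interval between two consecutive elements of $Z_v$. The last sentence of the next lemma is, in our notation, the production-path property of Guan and Miller~\cite{GM}. We prove the more detailed form that we need.

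\begin{lemma}\label{lem:gap}
The functions $F_v$ and $M_v$ are piecewise linear, and they are concave on every gap of $v$. On a gap $[z,z']$ we have
\begin{equation}\label{eq:cap}
M_v(x)=\min\{F_v(x),\ \rho-c_vx\},\qquad \rho=K_v+\min_y\bigl(F_v(y)+c_vy\bigr),
\end{equation}
where $y$ ranges over $Z_v\cap[z',L]$ if $\sigma_v=+1$, and over $Z_v\cap[0,z]$ if $\sigma_v=-1$. The infimum in~\eqref{eq:dp} is attained at some $y\in\{x\}\cup Z_v$.
\end{lemma}

\begin{proof}
We use induction from the leaves. The function $f_v$ is concave on a gap, because it is affine in the interior and can only drop at the two ends. Each gap of $v$ is contained in a gap of each child, so $F_v$ is concave there too.

By symmetry let $\sigma_v=+1$, and let $x\in[z,z']$. As $K_v\ge0$,
\[
M_v(x)=\min\Bigl\{F_v(x),\ K_v-c_vx+\inf_{y\ge x}\bigl(F_v(y)+c_vy\bigr)\Bigr\}.
\]
A concave function on a closed interval attains its minimum at an endpoint. Applying this to $[x,z']$ and to every later gap, we see that the infimum is attained at $y=x$ or at some $y\in Z_v\cap[z',L]$. The choice $y=x$ contributes $F_v(x)+K_v\ge F_v(x)$ and can be dropped. This proves~\eqref{eq:cap} and the last claim. Finally, the minimum of a concave piecewise linear function and an affine function is concave and piecewise linear.
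\end{proof}

In particular, \eqref{eq:dp} remains valid when both $x$ and $y$ are restricted to $Z$. We call the list of values of a function on $Z$ its \emph{table}. Two tables can be added in $\Oh(n)$ time, and the table of $M_v$ is obtained from that of $F_v$ by one pass of prefix or suffix minima. This recovers the known $\Oh(n^2)$ bound.

The $\Oh(n\log n)$ algorithms for the deterministic problem rest on the fact that production need only take place when the stock is empty, so that one number per period is enough. On a tree this is false~\cite{AKP}. Take a root with no demand and unit holding cost $1$, and two leaves with demands $1$ and $100$ and setup cost $10$ each, all other costs being zero. Every optimal plan makes one unit at the root, and the second leaf then produces although it has stock. We must therefore work with whole functions. We do, however, retain the matrix searching tool that Aggarwal and Park~\cite{AP} used in the deterministic case.

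\begin{lemma}[\cite{SMAWK}]\label{lem:smawk}
Let $E$ be a $p\times p'$ matrix with $E[i,j]+E[i',j']\le E[i,j']+E[i',j]$ for all $i<i'$ and $j<j'$. The minimum of every row can be found using $\Oh(p+p')$ operations and evaluations of entries.
\end{lemma}

\section{Efficient Manipulation of Value Functions}\label{sec:ds}

We use two representations of value functions. Near the leaves we store them by their breakpoints, which is cheap as long as the subtree is shallow. Higher up we use tables, but we move a table up a whole path of the tree at once and never compute the tables in between.

\subsection{Basic Operations}

We store a piecewise linear function $F$ by attaching two affine functions $a_p$ and $b_p$ to every breakpoint $p$, in such a way that
\[
F(x)=\sum_{p\le x}a_p(x)+\sum_{p<x}b_p(x).
\]
The breakpoints are kept in a balanced binary search tree. Each of its nodes also records the size of its subtree and the sum of the affine functions in it. Storing differences in this way, and adding functions by merging search trees, follows Carlson and Eppstein~\cite{CE}. Taking a minimum by locating crossing points, with the discarded pieces charged to their creation, is a technique used by Clifford et al.~\cite{CGKMU}. Our functions will have $\Oh(n^2)$ breakpoints, so the search trees have depth $\Oh(\log n)$.

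\subparagraph*{Evaluate} One descent computes a prefix sum of the affine functions. In $\Oh(\log n)$ time this gives the value $F(x)$, or the endpoints and the formula of the $i$th affine piece of $F$.

\subparagraph*{Add} To add $G$ to $F$, we insert the breakpoints of $G$ into the tree of $F$, summing the attached functions when two breakpoints coincide. This takes $\Oh(\log n)$ time per breakpoint of $G$.

\subparagraph*{Cap} Given an interval $[z,z']$ on which $F$ is concave and an affine function $\ell$, the \textsf{cap} operation replaces $F$ by $\min\{F,\ell\}$ on $[z,z']$. By concavity, the set $I=\{x\in[z,z']:F(x)>\ell(x)\}$ is an interval. On $(z,z')$ the function $F$ is continuous and its slopes are non-increasing, so one binary search finds the place where they fall below the slope of $\ell$. On each side of this place $F-\ell$ is monotone, and two further binary searches determine $I\cap(z,z')$. The points $z$ and $z'$ are tested directly.

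If $I$ is not empty, we delete the breakpoints in its interior and insert its endpoints. We then reset the functions attached to these endpoints so that the result equals $\ell$ on $I$ and is unchanged elsewhere. The operation creates at most two breakpoints. It takes $\Oh(\log^2n)$ time, plus $\Oh(\log n)$ for each deleted breakpoint.

\subsection{Shallow Subtrees}

These operations implement~\eqref{eq:dp} directly. Once the children of a node $u$ have been processed, we proceed as follows.
\begin{enumerate}
\item Take the value function of the child with the largest subtree, or the zero function if $u$ is a leaf. Add to it $f_u$ and the value functions of the other children. The result is $F_u$.
\item Sort $Z_u$ and evaluate $F_u$ on it. Using prefix or suffix minima, compute for every gap of $u$ the number $\rho$ in~\eqref{eq:cap} and a level $y$ that attains it.
\item On every gap of $u$ in turn, \textsf{cap} the function with $\ell(x)=\rho-c_ux$.
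\end{enumerate}
By Lemma~\ref{lem:gap}, the result is $M_u$. Shared endpoints of gaps cause no difficulty: \eqref{eq:cap} holds on both closed gaps, and lowering the value at an endpoint preserves concavity.

\begin{lemma}\label{lem:shallow}
For every node $v$, the function $M_v$ has $\Oh(n_vH_v)$ breakpoints and can be computed in $\Oh(n_vH_v\log^2n)$ time.
\end{lemma}

\begin{proof}
Each node of the subtree of $v$ has at most $H_v$ ancestors in it, counting itself. Hence $\sum_un_u\le n_vH_v$, where $u$ ranges over this subtree. Processing $u$ creates $\Oh(n_u)$ breakpoints and, apart from moving and deleting older breakpoints, takes $\Oh(n_u\log^2n)$ time. A breakpoint is deleted at most once. It is moved in step~1 only from a child whose subtree has at most $n_u/2$ nodes, and so at most $\log_2n$ times. Each move or deletion costs $\Oh(\log n)$.
\end{proof}

\subsection{Long Paths}\label{sec:paths}

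Consider a path $v_1,\dots,v_k$ in which $v_{t+1}$ is the parent of $v_t$. We abbreviate $K_{v_t}$ to $K_t$, and likewise for $c_t$, $\sigma_t$ and $g_t$. Suppose that
\begin{equation}\label{eq:path}
F_{v_1}=A+u_1\qquad\text{and}\qquad F_{v_t}=M_{v_{t-1}}+u_t\quad\text{for }2\le t\le k,
\end{equation}
where $A$ is given by its table and $u_1,\dots,u_k$ are explicit piecewise linear functions with $q$ breakpoints in total. Our aim is to compute the table of $M_{v_k}$ in time close to $n+kq$ rather than $kn$.

\paragraph*{Walks}
A \emph{walk} ending at $x$ is a sequence $y_1,\dots,y_{k+1}$ of levels in $Z$ with $y_{k+1}=x$ and $\sigma_t(y_t-y_{t+1})\ge0$ for all $t$. If $y_t\ne y_{t+1}$, the walk \emph{jumps} at step $t$ from $y_t$ and \emph{lands} on $y_{t+1}$. Unrolling~\eqref{eq:dp} shows that $M_{v_k}(x)$ is the minimum of
\[
A(y_1)+\sum_{t=1}^k\bigl(u_t(y_t)+g_t(y_t-y_{t+1})\bigr)
\]
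over all walks ending at $x$. Let $U_t=u_1+\dots+u_t$ and $\psi_t(y)=U_t(y)+c_ty$. Summation by parts gives $\sum_tu_t(y_t)=U_k(x)+\sum_t(U_t(y_t)-U_t(y_{t+1}))$. Therefore $M_{v_k}(x)-U_k(x)$ is the least \emph{weight} of a walk ending at $x$, where the weight is
\begin{equation}\label{eq:weight}
A(y_1)+\sum_{t:\,y_t\ne y_{t+1}}\bigl(K_t+\psi_t(y_t)-\psi_t(y_{t+1})\bigr).
\end{equation}

The breakpoints of $u_1,\dots,u_k$ divide $[0,L]$ into $\Oh(q)$ single points and open intervals. In each of these parts that meets $Z$, we call the smallest and the largest level of $Z$ \emph{posts}. The remaining levels of the part, if there are any, form an \emph{inner block}. Every post forms a block on its own. This partitions $Z$ into $\Oh(q)$ blocks of consecutive levels, and every $\psi_t$ is affine on the closed interval between the two posts that enclose an inner block.

\begin{lemma}\label{lem:posts}
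For every $x\in Z$, there is a walk of least weight ending at $x$ in which every jump other than the last lands on a post.
\end{lemma}

\begin{proof}
Among the walks of least weight, choose one with the fewest jumps and, subject to that, with the fewest jumps violating the claim. Suppose that it jumps from $a$ to $w$ at step $s$, that its next jump is from $w$ to $b$ at step $t$, and that $w$ lies in an inner block enclosed by posts $p<p'$. Let $w^-$ be the largest element of $\{p,a,b\}$ below $w$, and let $w^+$ be the smallest element of $\{p',a,b\}$ above $w$.

The function $\theta=\psi_t-\psi_s$ is affine on $[p,p']$, so $\theta(w')\le\theta(w)$ for some $w'\in\{w^-,w^+\}$. Replace $y_{s+1},\dots,y_t$ by $w'$. Each of the two jumps keeps its direction or disappears, so we still have a walk ending at $x$. As $K_s,K_t\ge0$, the weight~\eqref{eq:weight} grows by at most $\theta(w')-\theta(w)\le0$. If $w'\in\{a,b\}$, the new walk has fewer jumps. Otherwise $w'$ is a post and there are fewer violations. Both cases contradict our choice.
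\end{proof}

Call a walk \emph{outer} if each of its jumps joins two different blocks and each jump other than the last lands on a post. If a walk given by Lemma~\ref{lem:posts} has two or more jumps, then each of them has a post at one end, so the walk is outer. It is therefore enough to consider outer walks, and walks with a single jump that stays within one inner block.

\paragraph*{Outer Walks}
For a post $p$, let $Q_t(p)$ be the least weight of an outer walk that ends at $p$ and has no jump after step $t$. Thus $Q_0(p)=A(p)$. For $t=1,\dots,k$ we compute, for all blocks $X$ and $Y$ and all posts $p$,
\begin{align*}
e_t(Y)&=\begin{cases}Q_{t-1}(y)+\psi_t(y)&\text{if $Y$ consists of a post $y$},\\
\min_{y\in Y}\bigl(A(y)+\psi_t(y)\bigr)&\text{if $Y$ is an inner block},\end{cases}\\
r_t(X)&=K_t+\min\{e_t(Y): Y\text{ is above $X$ if $\sigma_t=+1$, and below $X$ if $\sigma_t=-1$}\},\\
Q_t(p)&=\min\{Q_{t-1}(p),\ r_t(\{p\})-\psi_t(p)\}.
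\end{align*}
An empty minimum is $\infty$. To verify this, consider an outer walk whose last jump is at step $t$, from $y$ to $x\in X$. If $y$ is a post, the earlier steps can be those of any outer walk to $y$. If $y$ is not a post, there is no earlier jump. So the least weight of an outer walk ending at $x$ with its last jump at step $t$ is $r_t(X)-\psi_t(x)$, and the least weight of any outer walk ending at $x$ is
\begin{equation}\label{eq:outer}
\min\Bigl\{A(x),\ \min_{1\le t\le k}\bigl(r_t(X)-\psi_t(x)\bigr)\Bigr\}.
\end{equation}

For every inner block $Y$ we first build the lower convex hull of the points $(y,A(y))$ with $y\in Y$. Since $\psi_t$ is affine on $Y$, each value $e_t(Y)$ is found by a binary search on this hull. The values $r_t(X)$ are prefix or suffix minima over the blocks. Finally, on each block the inner minimum in~\eqref{eq:outer} is the lower envelope of at most $k$ lines, which we build once and evaluate at every level of the block.

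\paragraph*{Jumps Within a Block}
Let $X$ be an inner block, and let $\mu_t$ be the slope of $\psi_t$ on it. We describe the steps with $\sigma_t=+1$, assuming there are any; the others are treated symmetrically. The least weight of a walk whose only jump goes from $y\in X$ to $x\in X$ with $x<y$ is
\[
A(y)+\phi(y-x),\qquad\text{where}\qquad \phi(z)=\min\{K_t+\mu_tz:\sigma_t=+1\}.
\]
The function $\phi$ is concave. After building this lower envelope, we can evaluate it in $\Oh(\log n)$ time.

Split $X$ into a lower and an upper half. For $x<x'$ in the lower half and $y<y'$ in the upper half, the numbers $y-x$ and $y'-x'$ lie between $y-x'$ and $y'-x$, and the two pairs have the same sum. Concavity gives
\[
\phi(y'-x)+\phi(y-x')\le\phi(y-x)+\phi(y'-x').
\]
Hence Lemma~\ref{lem:smawk} applies to the matrix with entries $A(y)+\phi(y-x)$, with rows ordered by increasing $x$ and columns by decreasing $y$. This handles all jumps between the two halves with $\Oh(|X|)$ evaluations of $\phi$, and we recurse on each half.

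\paragraph*{Complexity Analysis}
Combining the two cases gives the bound we were aiming for.

\begin{lemma}\label{lem:path}
In the setting of~\eqref{eq:path}, the table of $M_{v_k}$ can be computed in $\Oh((n+kq)\log^2n)$ time.
\end{lemma}

\begin{proof}
Finding the blocks, and the coefficients of every $\psi_t$ on every block, takes $\Oh((n+kq)\log n)$ time. The convex hulls take $\Oh(n)$ time to build and are searched $\Oh(kq)$ times. We build $\Oh(q)$ envelopes of at most $k$ lines, each in $\Oh(k\log n)$ time. They are evaluated $\Oh(n)$ times for~\eqref{eq:outer}, and $\Oh(\sum_X|X|\log n)=\Oh(n\log n)$ times for jumps within blocks. For each $x\in Z$ we then take the least weight found and add $U_k(x)$. By Lemma~\ref{lem:posts}, this is $M_{v_k}(x)$.
\end{proof}

\section{An $\Oh(n^{3/2}\log^2 n)$ time Lot-Sizing Algorithm}\label{sec:alg}

It remains to divide the tree into subtrees and paths, which we do by the standard method of tree clustering (see, for example,~\cite{Fre}). We prove both upper bounds for the level problem. We first compute the optimal value $M_r(0)$ and then explain how to recover a solution.

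\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=\lceil\sqrt n\rceil$. If $T\le B$, we apply Lemma~\ref{lem:shallow} to the root, which takes $\Oh(nT\log^2n)$ time.

Otherwise, call a node \emph{tall} if its height exceeds $B$. All leaves have the same depth, so every child of a tall node is tall or has height exactly $B$. The nodes of height $B$ have disjoint subtrees with at least $B$ nodes each, so there are at most $n/B$ of them. We compute their value functions by Lemma~\ref{lem:shallow}, in $\Oh(nB\log^2n)$ time overall, and tabulate each one in $\Oh(n\log n)$ time.

Partition the tall nodes into maximal upward paths in which every node except the lowest has exactly one child. The lowest node of such a path has at least two children or has a child of height $B$. The tree formed by the nodes of height at least $B$ has at most $n/B$ leaves, so there are at most $2n/B$ such paths. Cutting them further gives $\Oh(n/B)$ paths with at most $B$ nodes each.

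We process these paths from the bottom up. For a path $v_1,\dots,v_k$, each child of $v_1$ has height $B$ or is the top of another path, so its table is known. Let $A$ be the sum of these tables and let $u_t=f_{v_t}$. Then~\eqref{eq:path} holds with $k,q=\Oh(B)$, and Lemma~\ref{lem:path} yields the table of $M_{v_k}$ in $\Oh(n\log^2n)$ time. Each of the $\Oh(n/B)$ tables is added to at most one sum. The total time is $\Oh((nB+n^2/B)\log^2n)=\Oh(n^{3/2}\log^2n)$.
\end{proof}

In an arbitrary tree, small subtrees may hang from every node of a long path. Their value functions then become part of the functions $u_t$.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $B=\lceil n^{1/3}\rceil$, and assume $n>B$. Call $v$ \emph{big} if $n_v>B$ and \emph{small} otherwise. For a big node $v$, let $u_v$ be the sum of $f_v$ and the functions $M_w$ of its small children $w$. Let its \emph{load} be one plus the total size of the subtrees of these children. The loads sum to $n$. By Lemma~\ref{lem:shallow}, all the functions $u_v$ can be computed in $\Oh(nB\log^2n)$ time, and a node of load $j$ has a function with $\Oh(jB)$ breakpoints.

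The big nodes form a tree with at most $n/B$ leaves. As before, this tree splits into $\Oh(n/B)$ upward paths in which every node except the lowest has exactly one big child. Cut each of them greedily into subpaths that consist of a single node or have total load at most $B$. Any two consecutive subpaths together have load more than $B$, so there are still $\Oh(n/B)$ subpaths.

We apply Lemma~\ref{lem:path} to the subpaths from the bottom up, with $u_t=u_{v_t}$ and with $A$ the sum of the tables of the big children of $v_1$. A subpath of load at most $B$ has $kq=\Oh(B\cdot B^2)=\Oh(n)$. The remaining subpaths have $k=1$, and their values of $q$ sum to $\Oh(nB)$. The total time is $\Oh((nB+n^2/B)\log^2n)=\Oh(n^{5/3}\log^2n)$.
\end{proof}

\paragraph*{Recovering a Solution}
We assign levels from the root downwards, starting with $x_{\pa(r)}=0$. All of them will lie in $Z$. In Lemma~\ref{lem:path} we record where each minimum is attained, which lets us trace back an optimal walk from any $x\in Z$; its entry $y_t$ is the level of $v_t$. In Lemma~\ref{lem:shallow} we record, for every \textsf{cap}, the interval $I$ and the level $y$ attaining $\rho$. If the level of the parent lies in one of the intervals recorded at a node, the node takes the corresponding level $y$. Otherwise it keeps the level of its parent. The running times are unaffected.

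\paragraph*{Other Models}
Backlogging costs and bounds on the stock change only the functions $f_v$ and the constants $L$ and $\Omega$, so both theorems cover them. The level problem also includes the non-convex total variation problem on trees of Kolmogorov, Pock and Rol\'inek~\cite{KPR}, with the variables ranging over an interval. There the node costs are piecewise linear, an edge costs $\min\{w|z|,C\}$ with $w,C\ge0$, and they give an $\Oh(n^2)$ time algorithm for $C=\infty$. Following their decomposition of this cost, replace the edge by a path of four edges with $(\sigma,K,c)$ equal to $(+1,0,w)$, $(-1,0,-w)$, $(+1,C,0)$ and $(-1,C,0)$, omitting the last two if $C=\infty$. The new nodes have $f=0$, and the root gets $(+1,0,0)$. The optimum is unchanged because $\min\{w|z|,C\}$ is subadditive, so this problem can be solved in $\Oh(n^{5/3}\log^2n)$ time as well.

\section{A Matching Conditional Lower Bound}\label{sec:lower}

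We now return to the basic lot-sizing problem. A subtree with $\Oh(N)$ leaves below a path of $\Oh(s)$ nodes can have a value function with about $Ns$ pieces. We use these pieces to test $Ns$ pairs of vectors against a third vector, and place $s$ such tests side by side.

Only leaves will have positive demand, and all demands will be integers. By Lemma~\ref{lem:gap}, it is then enough to consider integer levels. The \emph{cost} of a gadget at $x$ is its least total cost when the node it hangs from has level $x$. We need two kinds of gadget.

\subparagraph*{Ladders}
Let $\varphi\colon\{0,\dots,R\}\to\mathbb Z_{\ge0}$ be concave and non-decreasing. For $1\le i\le R$, let $\ell_i$ be the line through $(i-1,\varphi(i-1))$ and $(i,\varphi(i))$. Its slope is non-negative, and $\ell_i(0)\ge\varphi(0)\ge0$. The \emph{ladder} of $\varphi$ is a path of $R$ nodes with no demands or holding costs. Its $i$th node has setup cost $\ell_i(0)$ and unit cost equal to the slope of $\ell_i$.

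If several of these nodes produce, moving all their production to the one with the least unit cost does not increase the cost. Hence raising the level by $z>0$ along the ladder costs $\min_i\ell_i(z)$. This is non-decreasing in $z$, and it equals $\varphi(z)$ for $z\in\{1,\dots,R\}$. Leaving the level unchanged costs nothing.

\subparagraph*{Stars}
Let $0=p_0<p_1<\dots<p_k$ and $\lambda_0,\dots,\lambda_k$ be integers, and let $W\ge\max_i\lambda_i-\min_i\lambda_i$. The corresponding \emph{star} consists of $k+1$ sibling leaves. One has demand $0$ and unit holding cost $W$. For $1\le i\le k$, another has demand $p_i$ and setup cost $W(p_i-p_{i-1})-(\lambda_i-\lambda_{i-1})\ge0$. All other costs are zero.

Suppose the parent has level $y$, and let $i$ be the largest index with $p_i\le y$. Exactly the leaves with demands $p_{i+1},\dots,p_k$ must produce. Their setup costs telescope, and the star costs
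\begin{equation}\label{eq:star}
\lambda_i+W(y-p_i)+(Wp_k-\lambda_k).
\end{equation}
The last term is a known constant. We leave these constants out of all costs below.

\begin{lemma}\label{lem:reduction}
Let $\alpha_1,\dots,\alpha_N$, $\beta_1,\dots,\beta_s$ and $\gamma_1,\dots,\gamma_s$ be vectors in $\{0,1\}^m$, where $s\le N$. In $\Oh(msN)$ time we can construct a lot-sizing instance on a scenario tree with $\Oh(msN)$ nodes and $4s+4$ stages, together with a threshold, such that the optimal cost is below the threshold if and only if $\langle\alpha_i,\beta_j,\gamma_t\rangle=0$ for some $i,j,t$. All demands and probability-weighted costs are integers bounded by a polynomial in $N$ and $m$.
\end{lemma}

\begin{proof}
Append to each $\alpha_i$ its complement, and append $m$ zeros to each $\beta_j$ and $\gamma_t$. This preserves all triple products, and every $\alpha_i$ now has exactly $m$ ones among its $2m$ coordinates. Define
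\[
R=2s+1,\qquad P=2s+2,\qquad L=NP+1,\qquad \Phi(z)=z(2R+2-z).
\]
On $\{0,\dots,R+1\}$, the first differences of $\Phi$ are at least $1$ and its second differences are $-2$. The pair $(i,j)$ will be represented by the level
\[
x_{ij}=iP-2j,\qquad\text{which satisfies}\qquad (i-1)P+1<x_{ij}<iP.
\]

\emph{Coordinates.} For $1\le t\le s$ and $1\le e\le 2m$, let $\varphi_{te}$ agree with $\Phi$ on $\{0,\dots,R\}$, except that
\[
\varphi_{te}(2j+1)=\Phi(2j+1)+\beta_j[e]\gamma_t[e]\qquad\text{for }1\le j\le s.
\]
The added terms are $0$ or $1$, so $\varphi_{te}$ is still concave and non-decreasing. The \emph{coordinate gadget} $(t,e)$ is the ladder of $\varphi_{te}$ with a star hanging from its lowest node. The star has $p_i=iP+\alpha_i[e]$ for $1\le i\le N$, all $\lambda_i=0$, and $W=\Phi(R)+1$. We call $p_1,\dots,p_N$ the \emph{targets} of the gadget. By~\eqref{eq:star}, the star costs $0$ at a target and at least $W$ at any other positive integer level.

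Let $G_{te}(y)$ be the cost of this gadget at an integer level $y\ge1$. It has two properties.
\begin{enumerate}[label=(\alph*)]
\item If the first target at or above $y$ is $y+z$ with $0\le z\le R$, then $G_{te}(y)=\varphi_{te}(z)$. Indeed, ending the ladder at a later target is no cheaper, and ending it at any other level costs at least $W\ge\varphi_{te}(z)$.
\item If $y$ is not a target, then $G_{te}(y)\ge\Phi(1)$. Indeed, we either raise the level, paying at least $\varphi_{te}(1)=\Phi(1)$, or pay at least $W$ in the star.
\end{enumerate}
Let $E_t=\sum_eG_{te}$ and $b_j=m(\Phi(2j)+\Phi(2j+1))$. At the level $x_{ij}$, property~(a) applies with $z=2j+\alpha_i[e]$. As $\alpha_i$ has $m$ zeros and $m$ ones,
\begin{equation}\label{eq:sum}
E_t(x_{ij})=b_j+\langle\alpha_i,\beta_j,\gamma_t\rangle.
\end{equation}
Any level is a target of at most $m$ of these $2m$ gadgets. Properties~(b) and~(a) therefore give
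\begin{equation}\label{eq:low}
E_t(y)\ge m\Phi(1)\quad\text{for all integers }y\ge1,\qquad\text{with equality for }y=P,2P,\dots,NP.
\end{equation}

\emph{Vectors.} The function $\varphi^*(z)=m(\Phi(z)+\Phi(z+1)-\Phi(1))+1$ is concave, non-decreasing and positive on $\{0,\dots,R\}$. The \emph{vector gadget} $t$ is the ladder of $\varphi^*$ with the $2m$ coordinate gadgets $(t,e)$ hanging from its lowest node. Let $V_t\ge0$ denote its cost.

Suppose this gadget inherits the level $x_{ij}$. None of its demands lies in $[x_{ij},iP)$. By Lemma~\ref{lem:gap} we may thus assume that the lowest node of the ladder of $\varphi^*$ has level $x_{ij}$ or level at least $iP$. In the second case $iP$ is a best choice, by~\eqref{eq:low} and because the cost of the ladder is non-decreasing. That choice costs $\varphi^*(2j)+m\Phi(1)=b_j+1$. Together with~\eqref{eq:sum}, this shows that
\begin{equation}\label{eq:vector}
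V_t(x_{ij})=b_j+\min\{1,\langle\alpha_i,\beta_j,\gamma_t\rangle\}.
\end{equation}

\emph{The whole tree.} For $y\in\{0,\dots,L\}$, let $\lambda_y=-sb_j$ if $y=x_{ij}$ for some $i,j$, and let $\lambda_y=s$ otherwise. Let $W'=s+sb_s$, which is $\max_y\lambda_y-\min_y\lambda_y$. The \emph{selector} is a path of $2R$ nodes with setup cost $W'$ and no other costs. From its lowest node hangs the star with points $0,1,\dots,L$, values $\lambda_y$ and holding cost $W'$. Producing on this path never helps, so the selector costs $\lambda_y$ at level $y$.

The root has no demand and no costs. From it hang the selector and the $s$ vector gadgets. Every leaf is at stage $2R+2=4s+4$, and there are $\Oh(sm(R+N)+L)=\Oh(msN)$ nodes. The root may choose any level for free, so the optimum is $\min_y(\lambda_y+\sum_tV_t(y))$. If $y$ is not of the form $x_{ij}$, this sum is at least $s$. If $y=x_{ij}$, then by~\eqref{eq:vector} it equals the number of indices $t$ with $\langle\alpha_i,\beta_j,\gamma_t\rangle\ne0$. Hence the optimum is less than $s$ exactly when there is an orthogonal triple. The threshold is $s$ plus the constants left out of~\eqref{eq:star}.

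To present the instance with explicit probabilities, make all leaves equally likely and divide the costs of each node $v$ by $\pi_v$. The resulting rationals have $\Oh(\log(Nm))$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such an algorithm exists. We may assume $\varepsilon\le\tau$. Given three sets of $N$ vectors, let $s=\lceil N^{\tau/(1-\tau)}\rceil$. Then $s\le N$ and $s^{1/\tau}=\Theta(sN)$. Split the second and the third set into groups of $s$ vectors, repeating vectors if necessary, and apply Lemma~\ref{lem:reduction} to each of the $\Oh(N^2/s^2)$ pairs of groups. To each instance add $\lceil(4s+4)^{1/\tau}\rceil=\Oh(sN)$ leaves at the last stage, with no demands and no costs. Then $T\le n^\tau$, while still $n=\Oh(msN)$.

Each instance is built and solved in time $\Oh(n^{1+\tau-\varepsilon})=\Oh(m^2\,s\,(sN)^{1-\varepsilon})$, using $(sN)^\tau=\Oh(s)$. Over all pairs of groups this is $\Oh(m^2N^{3-\varepsilon})$, which contradicts the 3-OV hypothesis.
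\end{proof}

\end{document}
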